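\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem \ref{reinhardt}}
\newtheorem*{thmB}{Theorem \ref{measurable}}
\newtheorem*{thmC}{Theorem \ref{plain}}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\CZFE}{\mathrm{CZF}^{E}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\tv}[1]{\llbracket #1 \rrbracket}
\newcommand{\eps}{\mathrel{\varepsilon}}
\DeclareMathOperator{\dom}{dom}
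\DeclareMathOperator{\rank}{rank}

\title{Giving Reinhardt's Power Back}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the consistency strength of elementary embeddings over constructive set theory, $\CZF$, with Full Separation. This theory has no Power Set axiom and is only as strong as second order arithmetic. We show that with a Reinhardt set it is equiconsistent with $\ZF$ plus a Reinhardt cardinal, and that with a critical set it is equiconsistent with $\ZFC$ plus a measurable cardinal. We then drop Full Separation and show that $\CZF$ with a Reinhardt set still proves the consistency of $\ZF$ with a non-trivial elementary embedding of $V_{\lambda+\lambda}$ into itself.
\end{abstract}

\section{Introduction}

The strength of a large cardinal axiom depends on the theory to which it is added. A striking example is the assertion that there is a non-trivial elementary embedding
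$$j : V \rightarrow V.$$
Over $\ZFC$ it is inconsistent, by Kunen \cite{kun}. Over $\ZF$ it says that there is a \emph{Reinhardt cardinal}, and no consistency proof from the traditional large cardinal axioms is known. If we give up Power Set it becomes much weaker. Matthews \cite{mat} showed that $\mathrm{I}_1$ yields such an embedding of $H_{\lambda^+}$. Jeon \cite{jeo24}, using work of Schlutzenberg \cite{sch}, showed that $\mathrm{I}_0$ yields a cofinal one for a model of $\ZF^-$, which is $\ZF$ with Collection and without Power Set. \\

\noindent In this paper we consider another theory without Power Set, Aczel's constructive set theory $\CZF$ \cite{acz}. It is as strong as Kripke--Platek set theory and, by Lubarsky \cite{lub}, adding Full Separation only raises it to second order arithmetic. We refer to \cite{ar} for its basic development and use the following notation.

\begin{defn}
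$\CZF^-$ is the intuitionistic theory whose axioms are Extensionality, Pairing, Union, Infinity, Set Induction, $\Delta_0$-Separation and Strong Collection. The last of these says that if $\forall x \in a\, \exists y\, \varphi(x,y)$ then, for some set $b$, both $\forall x \in a\, \exists y \in b\, \varphi(x,y)$ and $\forall y \in b\, \exists x \in a\, \varphi(x,y)$.

$\CZFE$ is $\CZF^-$ plus Exponentiation: the functions from $a$ to $b$ form a set $b^a$.

$\CZF$ is $\CZF^-$ plus Subset Collection, a scheme which implies Exponentiation.

$\Sep$ is the Separation Scheme for all formulae.

For a theory $T$, the theory $T_j$ has an additional function symbol $j$, which may appear in every axiom scheme of $T$.
\end{defn}

\noindent Constructively, large cardinals are replaced by large sets. The next notions are studied in \cite{zie}, \cite{jeo21} and \cite{jm}. When they are added to a theory, its schemes, including $\Sep$ if present, are always extended to the new symbols. The same goes for $\ZF$ with a Reinhardt cardinal.

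\begin{defn}
A \emph{critical point} of $j$ is a transitive set $K$ such that $K \in j(K)$ and $j(x) = x$ for all $x \in K$. It is a \emph{critical set} if, in addition, $j$ is an elementary embedding of $V$ into a transitive class and $K$ is inaccessible, that is, satisfies second order $\CZF$. It is a \emph{Reinhardt set} if moreover this class is $V$.
\end{defn}

\noindent Over $\mathrm{IZF}$, which does have Power Set, Friedman and \v{S}\v{c}edrov \cite{fs} showed that embedding axioms are as strong as their classical versions. The problem of finding their strength over $\CZF$ and $\CZF + \Sep$ was taken up by Jeon \cite{jeo21} and by Jeon and Matthews \cite{jm}, who proved the following lower bounds.
\begin{itemize}
\item $\CZF + \Sep$ with a Reinhardt set interprets $\ZF^-$ with a cofinal embedding $j : V \rightarrow V$.
\item $\CZF$ with a Reinhardt set proves the consistency of $\ZF$ with the Wholeness Axiom.
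\item $\CZF$ with a critical set proves the consistency of $\ZFC$ with Corazza's Basic Theory of Elementary Embeddings.
\end{itemize}
These bounds lie below $\mathrm{I}_0$, $\mathrm{I}_3$ and $0^\sharp$ respectively. To reach a classical Reinhardt cardinal, \cite{jm} uses the stronger, second order, assumption of a super Reinhardt set. Our main results give the exact strength over $\CZF + \Sep$.

\begin{thmA}
$\CZF + \Sep$ with a Reinhardt set is equiconsistent with $\ZF$ with a Reinhardt cardinal.
\end{thmA}

\begin{thmB}
$\CZF + \Sep$ with a critical set is equiconsistent with $\ZFC$ with a measurable cardinal.
\end{thmB}

\noindent The starting point is an idea from \cite[Section 6]{mat}. Under dependent choice schemes, Matthews recovers the power sets below a critical point by observing that a proper class is large, whereas a class which $j$ fixes pointwise cannot be. We apply this idea to the class of subsets of $1$. In the presence of Exponentiation that class is the only obstacle to Power Set, at every rank. We do not prove that it is a set. We prove instead that it has a subset closed under any given operation, and that this suffices to build a classical inner model of $\ZF$.

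The last section works without Full Separation. There we do not find the exact strength, but we raise the lower bound for a Reinhardt set past the Kunen inconsistency. We write $\Z$ for classical Zermelo set theory, without Choice, together with $\in$-induction and the existence of transitive closures.

\begin{thmC}
$\CZF$ with a Reinhardt set proves the consistency of $\ZF$ with a non-trivial elementary embedding $k : V_{\lambda+\lambda} \rightarrow V_{\lambda+\lambda}$, where $\lambda$ is the supremum of the critical sequence of $k$. $\CZF$ with a critical set proves the consistency of $\Z$ with a measurable cardinal $\kappa$ for which $V_{\kappa+\kappa}$ exists.
\end{thmC}

\section{Sets of Truth Values}

A \emph{truth value} is a subset of $1 = \{0\}$. We identify a truth value $p$ with the statement $0 \in p$, which is equivalent to $p = 1$. Conversely, we write $\tv{\varphi}$ for $\{x \in 1 : \varphi\}$. This is a set if $\varphi$ is bounded, or if we assume $\Sep$. We call $j$ \emph{$\Delta_0$-elementary} if $\varphi(\vec x) \leftrightarrow \varphi(j(\vec x))$ for every bounded $\in$-formula $\varphi$. An elementary embedding into a transitive class has this property.

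\begin{lemma}[$\CZF^-_j$]\label{fixed}
If $j$ is $\Delta_0$-elementary then it fixes every truth value and every set of truth values.
\end{lemma}

\begin{proof}
Being empty, being a truth value and being a set of truth values are bounded properties. So $j(0) = 0$, and if $p$ is a truth value then so is $j(p)$, with $0 \in j(p)$ if and only if $0 \in p$. Hence $j(p) = p$. If $S$ is a set of truth values then so is $j(S)$, and for any truth value $p$,
\[ p \in j(S) \Longleftrightarrow j(p) \in j(S) \Longleftrightarrow p \in S. \qedhere \]
\end{proof}

\begin{defn}
The \emph{Closure Principle}, $\CP$, is the following scheme. If $\Phi$ is a class function taking each set of truth values to a set of truth values, then there is a set $S$ of truth values with $\Phi(S) \subseteq S$.
\end{defn}

\noindent The function $\Phi$ need not be monotone. Its definition may use arbitrary parameters and any symbol of the language, including $j$.

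\begin{theorem}[$\CZF^-_j$]\label{closure}
If $j$ is $\Delta_0$-elementary and has a critical point then $\CP$ holds.
\end{theorem}

\begin{proof}
Let $K$ be a critical point and $t = K \cup \{K\}$. By $\in$-recursion, define functions $g$ and $h$ on $t$ by
\begin{equation}\label{union}
g(a) = \bigcup_{x \in a} h(x)
\end{equation}
and $h(a) = \Phi(g(a))$. Their values are sets of truth values, and for $a, b \in t$,
\begin{equation}\label{same}
g(a) = g(b) \longrightarrow h(a) = h(b).
\end{equation}
Both (\ref{union}) and (\ref{same}) are bounded statements about $g$, $h$ and $t$. They therefore hold for $g' = j(g)$ and $h' = j(h)$ on the set $j(t)$, which contains both $K$ and $j(K)$.

Let $S = g(K)$. For $x \in K$, Lemma \ref{fixed} gives $h'(x) = j(h(x)) = h(x)$, so $g'(K) = S$ by (\ref{union}). The same lemma gives $g'(j(K)) = j(S) = S$ and $h'(j(K)) = j(\Phi(S)) = \Phi(S)$. So $h'(K) = \Phi(S)$ by (\ref{same}). Finally, since $K \in j(K)$, (\ref{union}) yields
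\[ \Phi(S) = h'(K) \subseteq g'(j(K)) = S. \qedhere \]
\end{proof}

\begin{remark}
That $j$ fixes small sets is also used in \cite{jm}, to show that a critical set is itself a model of $\mathrm{IZF}$. The point of Theorem \ref{closure} is that $\Phi$ may refer to sets lying arbitrarily far above $K$.
\end{remark}

\section{The Classical Universe}\label{classical}

We next recall the double negation interpretation. It is due to Friedman \cite{fri} and was adapted to $\CZF$ by Gambino \cite{gam} and to embeddings by Jeon \cite{jeo21}. We include the short proofs because we need a version with additional predicates. Working in $\CZF^-$, define
\begin{align*}
x \approx y &\Longleftrightarrow \forall u \in x\, \neg\neg \exists v \in y\, (u \approx v) \ \wedge\ \forall v \in y\, \neg\neg \exists u \in x\, (u \approx v), \\
x \eps y &\Longleftrightarrow \neg\neg \exists v \in y\, (x \approx v).
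\end{align*}
Formally, the first line defines the truth value $\tv{x \approx y}$ by $\in$-recursion. By Set Induction, $\approx$ is an equivalence relation.

A statement $\varphi$ is \emph{stable} if $\neg\neg\varphi \rightarrow \varphi$. When proving a stable statement we may replace a hypothesis $\neg\neg\psi$ by $\psi$, and we shall often do so. A predicate is \emph{classical} if it is stable and respects $\approx$ in each argument. Both $\approx$ and $\eps$ are classical.

Let $\C$ be the structure with domain $V$, equality $\approx$ and membership $\eps$, expanded by any classical predicates that we choose to name. We regard $\vee$ and $\exists$ as the usual classical abbreviations in terms of $\neg$, $\wedge$ and $\forall$. Then each ``$\C \models \varphi(\vec x)$'' is a classical predicate, and the statements true in $\C$ are closed under classical logic. Note that for classical $\psi$,
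\begin{equation}\label{bounded}
\forall a\, (a \eps x \rightarrow \psi(a)) \Longleftrightarrow \forall u \in x\, \psi(u).
\end{equation}

\begin{prop}[$\CZF^- + \Sep$]\label{zfminus}
$\C \models \ZF^-$, with classical predicates allowed in all of the schemes.
\end{prop}

\begin{proof}
Extensionality and $\in$-induction follow from (\ref{bounded}), the definition of $\approx$ and Set Induction. Pairing, Union and Infinity are witnessed by $\{x,y\}$, $\bigcup x$ and $\omega$. Separation for a classical $\psi$ is witnessed by $\{u \in x : \psi(u)\}$.

For Collection, suppose that $\psi$ is classical and $\forall u \in x\, \neg\neg \exists y\, \psi(u,y)$. Let $x' = \{u \in x : \exists y\, \psi(u,y)\}$ and take $b$ with $\forall u \in x'\, \exists y \in b\, \psi(u,y)$. Every $u \in x$ satisfies $\neg\neg (u \in x')$, and hence $\neg\neg \exists y \in b\, \psi(u,y)$.
\end{proof}

\begin{lemma}[$\CZF^-_j$]\label{jinC}
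If $j$ is $\Delta_0$-elementary then it respects $\approx$ and is a $\Delta_0$-elementary embedding of $\C$ into itself.
\end{lemma}

\begin{proof}
For transitive $t$, let $e_t$ be the function $(x,y) \mapsto \tv{x \approx y}$ on $t \times t$. It is the unique solution of a bounded recursion, so $j(e_t) = e_{j(t)}$. If $\varphi$ is bounded and $\vec x \in t$ then, by (\ref{bounded}), ``$\C \models \varphi(\vec x)$'' is equivalent to a bounded formula in $\vec x$, $t$ and $e_t$. So $j$ preserves it in both directions.
\end{proof}

\section{Recovering Power Set}\label{recover}

Throughout this section we work in $\CZFE + \Sep$. We shall use $\CP$ to find an inner model of $\C$ which satisfies $\ZF$. Its elements are given by Boolean-valued names with values in a fixed set $\Omega$, so that Exponentiation bounds the subsets of any one name.

An \emph{algebra} is a set of stable truth values which contains $1$ and is closed under $\wedge$ and $\neg$, and so also under $\rightarrow$. For any sets $x$ and $y$ define, by recursion on transitive closures,
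$$\bar x = \{\bar u : \langle u, 1 \rangle \in x\},$$
and write $x \sim y$ for $\bar x \approx \bar y$. A function $f$ is \emph{invariant} if $f(u) = f(v)$ whenever $u, v \in \dom f$ and $u \sim v$.

\begin{defn}
Let $\Omega$ be an algebra. A set $d$ is \emph{small} if $\tv{\forall u \in d\, f(u)} \in \Omega$ for every invariant $f : d \rightarrow \Omega$. Recursively, a \emph{name} is an invariant function from a small set of names into $\Omega$. Let $W$ be the class of names and define
$$N(a) \Longleftrightarrow \neg\neg \exists x \in W\, (a \approx \bar x).$$
\end{defn}

\noindent The predicate $N$ is classical, so we may regard it as a class of $\C$. It is defined by an $\in$-formula whose only parameter is $\Omega$. In the next three lemmas $\Omega$ is an arbitrary algebra.

\begin{lemma}\label{values}
If $\varphi$ is a bounded $\in$-formula and $x_1, \dots, x_n \in W$ then $\tv{\C \models \varphi(\bar x_1, \dots, \bar x_n)} \in \Omega$.
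\end{lemma}

\begin{proof}
Let $x \in W$ and let $\psi$ be classical. By (\ref{bounded}), $\forall a \eps \bar x\, \psi(a)$ is equivalent to $\forall u \in \dom x\, (x(u) \rightarrow \psi(\bar u))$. The map $u \mapsto \tv{x(u) \rightarrow \psi(\bar u)}$ is invariant and $\dom x$ is small, so
\begin{equation}\label{meet}
\text{if } \tv{\psi(\bar u)} \in \Omega \text{ for all } u \in \dom x, \text{ then } \tv{\forall a \eps \bar x\, \psi(a)} \in \Omega.
\end{equation}
We show by induction on $x \in W$ that $\tv{x \sim y} \in \Omega$ for all $y \in W$. Note that $a \eps c$ is equivalent to $\neg \forall b \eps c\, \neg (a \approx b)$. So the inductive hypothesis and (\ref{meet}) give $\tv{\bar u \eps \bar y} \in \Omega$ for $u \in \dom x$, and $\tv{\bar v \eps \bar x} \in \Omega$ for $v \in \dom y$. Now $x \sim y$ is equivalent to
$$\forall a \eps \bar x\, (a \eps \bar y) \ \wedge\ \forall b \eps \bar y\, (b \eps \bar x),$$
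so two more applications of (\ref{meet}) complete the induction. It follows in the same way that $\tv{\bar x \eps \bar y} \in \Omega$ for all names $x$ and $y$. The lemma now follows by induction on $\varphi$, with (\ref{meet}) handling the quantifiers.
\end{proof}

\begin{lemma}\label{basic}
The following hold in $\C$.
\begin{enumerate}
\item $N$ is transitive.
\item If $a, \vec p \in N$ and $\varphi$ is a bounded $\in$-formula then $\{c \in a : \varphi(c, \vec p)\} \in N$.
\item If $a \in N$ then $\Pow(a) \cap N$ is a set.
\end{enumerate}
\end{lemma}

\begin{proof}
All three conclusions are stable, so we may assume that $a = \bar x$ for a name $x$, and likewise for $\vec p$. The first holds because $\dom x \subseteq W$. For the second, by Lemma \ref{values}, the function $u \mapsto x(u) \wedge \tv{\C \models \varphi(\bar u, \vec p)}$ on $\dom x$ is a name for the required set.

For the third, let $b = \{\bar f : f \in \Omega^{\dom x}\}$, which is a set by Exponentiation. Suppose that $y \in W$ and $\C \models \bar y \subseteq \bar x$. The previous construction, applied to the formula $c \in \bar y$, gives a name $f \sim y$ with domain $\dom x$. Hence $\bar y \eps b$. So in $\C$ we obtain $\Pow(a) \cap N$ from $b$ by Separation.
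\end{proof}

\noindent What is missing is that these sets belong to $N$. We would like to enlarge $\Omega$ until they do. However, the sets provided by Collection are not unique, while $\CP$ applies only to functions. We shall therefore show that the \emph{first} failure determines a canonical set of truth values.

Fix a unary classical predicate $P$. In $\C$, let $N_\alpha$ be the class of elements of $N$ of rank less than $\alpha$. Call $\alpha$ \emph{good} if $N_\alpha$ and $P \cap N_\alpha$ are both elements of $N$, and \emph{bad} otherwise. Let $F$ be the class of those $a \in N$ whose rank is less than every bad ordinal. Thus if there is a bad ordinal then $F = N_\theta$ for the least one, $\theta$. Viewed from outside $\C$, $F$ is a classical predicate defined uniformly from $\Omega$.

\begin{defn}
A \emph{transversal} is a set $b \subseteq W$ such that $F(\bar u)$ for every $u \in b$ and, for every $x \in W$ with $F(\bar x)$, there exists $u \in b$ with $u \sim x$.
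\end{defn}

\noindent It is important that the existential quantifier here is not doubly negated.

\begin{lemma}\label{transversal}
If $\C \models$ ``there is a bad ordinal'' then $\neg\neg \exists b\, (b \text{ is a transversal})$.
\end{lemma}

\begin{proof}
Work first in $\C$ and let $\theta$ be the least bad ordinal. If $\theta = \alpha + 1$ then $N_\alpha \in N$ and $F = \Pow(N_\alpha) \cap N$, which is a set by Lemma \ref{basic}. Otherwise $F = \bigcup_{\alpha < \theta} N_\alpha$, which is a set by Proposition \ref{zfminus}. Since our goal is stable, we may leave $\C$ and fix a set $c$ such that $F(a) \leftrightarrow a \eps c$ for all $a$.

Let $c' = \{a \in c : \exists x \in W\, (a \approx \bar x)\}$. By Strong Collection there is a set $d \subseteq W$ such that $\forall a \in c'\, \exists u \in d\, (a \approx \bar u)$. Let $X$ be the class of names $x$ with $F(\bar x)$. If $x \in X$ then $\neg\neg \exists a \in c\, (a \approx \bar x)$, and any such $a$ is in $c'$. Therefore
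\begin{equation}\label{dense}
\forall x \in X\, \neg\neg \exists u \in d\, (x \sim u).
\end{equation}
For $x \in X$ let $\tau(x)$ be the function $u \mapsto \tv{x \sim u}$ on $d$. By Lemma \ref{values}, $\tau(x) \in \Omega^d$. If $\tau(x) = \tau(y)$ then any $u \in d$ with $x \sim u$ also satisfies $y \sim u$, so $x \sim y$ by (\ref{dense}) and the stability of $\sim$.

By Exponentiation and $\Sep$, $E = \{t \in \Omega^d : \exists x \in X\, (\tau(x) = t)\}$ is a set. By Strong Collection there is a set $b \subseteq X$ with $\forall t \in E\, \exists u \in b\, (\tau(u) = t)$. Given $x \in X$, there is then some $u \in b$ with $\tau(u) = \tau(x)$, and so with $u \sim x$. Thus $b$ is a transversal.
\end{proof}

\begin{theorem}[$\CZFE + \Sep + \CP$]\label{inner}
For every classical predicate $P$ there is an algebra $\Omega$ for which $\C \models$ ``every ordinal is good''. For any such $\Omega$, in $\C$ the class $N$ is transitive, contains all of the ordinals and satisfies each axiom of $\ZF$, with $P \cap N$ allowed in the schemes.
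\end{theorem}

\begin{proof}
Given an algebra $\Omega$ and a transversal $b$ for it, let
$$T(b) = \big\{ \tv{\forall u \in b\, f(u)} : f \in \Omega^b \text{ is invariant} \big\} \cup \big\{ \tv{P(\bar u)} : u \in b \big\}.$$
This is a set of stable truth values, and we claim that it does not depend on $b$. Let $b'$ be another transversal, so that each element of either set is $\sim$-equivalent to an element of the other. The values $\tv{P(\bar u)}$ agree because $P$ respects $\approx$. Given an invariant $f : b \rightarrow \Omega$ and $u' \in b'$, let $f'(u')$ be the unique value taken by $f$ on $\{u \in b : u \sim u'\}$. Then $f'$ is invariant and has the same range as $f$, so the two functions contribute the same truth value. By symmetry, $T(b) = T(b')$.

It follows that
$$\Psi(\Omega) = \bigcup \{T(b) : b \text{ is a transversal for } \Omega\}$$
is a set, by Replacement on the set $\tv{\text{there is a transversal for } \Omega}$. Now, for a set $S$ of truth values, let $\Omega_S$ be the algebra generated by $\{\neg\neg p : p \in S\}$ and put $\Phi(S) = \Psi(\Omega_S)$. By $\CP$, fix $S$ with $\Phi(S) \subseteq S$ and let $\Omega = \Omega_S$. Every stable element of $S$ is in $\Omega$, so $\Psi(\Omega) \subseteq \Omega$.

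Suppose that $\C \models$ ``there is a bad ordinal''. As we are seeking a contradiction, Lemma \ref{transversal} lets us fix a transversal $b$. Since $T(b) \subseteq \Omega$, the set $b$ is small and the functions $u \mapsto 1$ and $u \mapsto \tv{P(\bar u)}$ on $b$ are names. In $\C$ they name $F$ and $P \cap F$. So the least bad ordinal is good, a contradiction.

For the second statement we work in $\C$, using Proposition \ref{zfminus}. Each $N_\alpha$ belongs to $N$, and $N$ is transitive and closed under bounded separation by Lemma \ref{basic}. This gives Extensionality, Foundation, Pairing, Union and Power Set in $N$. By induction each ordinal $\alpha$ is in $N$, being the set of ordinals in $N_\alpha$, so Infinity holds. Collection holds because Collection in $\C$ bounds the ranks of the required witnesses.

Finally, let $\varphi$ be a formula in $\in$ and $P$, and let $a, \vec p \in N$. The usual reflection argument for the hierarchy of sets $N_\alpha$ does not use Power Set. It gives $\beta$ with $a, \vec p \in N_\beta$ such that $\varphi$ is absolute between $\langle N_\beta, P \cap N_\beta \rangle$ and $\langle N, P \cap N \rangle$. Then $\{c \in a : \varphi^N(c, \vec p)\}$ has a bounded definition from $\vec p$, $N_\beta$ and $P \cap N_\beta$. These are all in $N$, so Separation holds.
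\end{proof}

\begin{remark}
In particular $\CZF + \Sep + \CP$ is equiconsistent with $\ZF$, in which $\CP$ is witnessed by $S = \{0,1\}$.
\end{remark}

\section{The Strength of Embeddings}

We can now prove the main results. In both proofs the lower bound uses only Exponentiation rather than Subset Collection, and does not use that the critical point is inaccessible.

\begin{theorem}\label{reinhardt}
$\CZF + \Sep$ with a Reinhardt set is equiconsistent with $\ZF$ with a Reinhardt cardinal.
\end{theorem}

\begin{proof}
$\ZF_j$ proves every axiom of $(\CZF + \Sep)_j$. If $\kappa$ is the critical point of $j : V \rightarrow V$ then no element of $V_\kappa$ maps cofinally into $\kappa$, so $V_\kappa$ is inaccessible and hence is a Reinhardt set.

Conversely, work in $(\CZFE + \Sep)_j$ and let $j : V \rightarrow V$ be elementary with critical point $K$. By Theorem \ref{closure}, $\CP$ holds. By Lemma \ref{jinC}, $j$ is a class function of $\C$. Let $P$ be its graph in $\C$ and take $\Omega$ and $N$ from Theorem \ref{inner}.

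Although $\Omega$ was found using $j$, Lemma \ref{fixed} gives $j(\Omega) = \Omega$. The statement $N(a)$ is an $\in$-formula in $a$ and $\Omega$, so by elementarity $N(a)$ implies $N(j(a))$. Likewise, for each $\in$-formula $\varphi$, the statement ``$\C \models \varphi^N(\vec a)$'' is an $\in$-formula in $\vec a$ and $\Omega$, so
$$\C \models \varphi^N(\vec a) \Longleftrightarrow \C \models \varphi^N(j(\vec a)).$$
Thus, in $\C$, $j$ restricts to an elementary embedding of $N$ into itself. The graph of this restriction is $P \cap N$, so $N \models \ZF_j$.

It remains to see that the embedding is non-trivial. In $\C$ the rank function is $\Sigma_1$-definable, so it commutes with $j$. Since $K \eps j(K)$, in $\C$ we have $\rank(K) < \rank(j(K)) = j(\rank(K))$, and $\rank(K)$ belongs to $N$. We have therefore interpreted $\ZF$ with a Reinhardt cardinal, using the parameter $\Omega$.
\end{proof}

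\begin{remark}
All of this strength depends on Exponentiation. By \cite[Theorem 2.2]{mat}, $\mathrm{I}_1$ gives a non-trivial elementary $j : H_{\lambda^+} \rightarrow H_{\lambda^+}$, and $\langle H_{\lambda^+}, j \rangle$ is a model of $\CZF^- + \Sep$ with a Reinhardt set. Without an embedding, by contrast, $\CZF^- + \Sep$ and $\CZF + \Sep$ are both equiconsistent with second order arithmetic.
\end{remark}

\begin{theorem}\label{measurable}
$\CZF + \Sep$ with a critical set is equiconsistent with $\ZFC$ with a measurable cardinal.
\end{theorem}

\begin{proof}
In $\ZFC$, if $\kappa$ is measurable then an ultrapower embedding makes $V_\kappa$ a critical set.

Conversely, work in $(\CZFE + \Sep)_j$ and assume only that $j$ is $\Delta_0$-elementary with a critical point. As before, $\CP$ holds, and in $\C$ the map $j$ is $\Delta_0$-elementary and moves an ordinal. In $\C$, let $\kappa$ be the least ordinal moved and let $P$ be the class $\{A : \kappa \in j(A)\}$. Take $N$ from Theorem \ref{inner}. Then
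$$U = \{A \in \Pow(\kappa) \cap N : \kappa \in j(A)\}$$
is an element of $N$. The standard verification that $\kappa > \omega$ and that $U$ is a non-principal $\kappa$-complete ultrafilter in $N$ uses only $\Delta_0$-elementarity. Hence $L[U]^N$ satisfies $\ZFC$ with a measurable cardinal.
\end{proof}

\noindent These arguments find Power Set only in an inner model of $\C$, which suggests the following.

\begin{question}
Does $\CZF + \Sep$ with a Reinhardt set prove Power Set?
\end{question}

\section{Removing Full Separation}

Without $\Sep$ we lose Proposition \ref{zfminus} and the function $\Psi$. However, Theorem \ref{closure} still applies, and it gives Power Set in set models of any prescribed height.

\subsection{Models of Zermelo Set Theory}

Let $M$ be a transitive set and let $\M$ be the restriction of $\C$ to $M$, with finitely many classical predicates all of whose instances have truth values. By (\ref{bounded}), bounded formulae are absolute between $\M$ and $\C$. In $\CZF^-$ we can define $\tv{\M \models \varphi(\vec x)}$ by recursion on $\varphi$, and these truth values form a set, $\mathrm{Val}(\M)$. By induction on derivations, any theory which is true in $\M$ is classically consistent.

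As usual, an ordinal is a transitive set of transitive sets, and addition is defined by the recursion $\alpha + \beta = \alpha \cup \{\alpha + \gamma : \gamma \in \beta\}$.

\begin{lemma}[$\CZFE + \CP$]\label{zermelo}
Let $\mu$ be an ordinal and let $P$ be a classical predicate all of whose instances have truth values. Then there is a transitive set $M \ni \mu$, defined by an $\in$-formula from $\mu$ and a set of truth values, such that $\M$ satisfies $\Z$, with $P$ allowed in the schemes, and
$$\M \models \text{``$\mu$ is an ordinal and $\langle V_\alpha : \alpha < \mu \cdot 3 \rangle$ exists''}.$$
\end{lemma}

\begin{proof}
Let $\delta = (\mu + \mu) + \mu$ and let $A$ be the restriction of addition to $\{\mu, \mu + \mu\} \times (\mu \cup \{\mu\})$. Given a set $S$ of truth values, put
$$\Pow_S(Y) = \big\{ \{y \in Y : f(y)\} : f \in S^Y \big\},$$
and define a function $r$ on $\delta$ by $r(\alpha) = \bigcup_{\beta \in \alpha} \Pow_S(r(\beta))$. Let $M_0$ be the transitive closure of $\{\omega, A, r\}$, let $M_{n+1} = M_n \cup \Pow_S(M_n)$ and let $M = \bigcup_{n \in \omega} M_n$. Each $M_n$ is transitive. The resulting structure $\M$ is a function of $S$, so by $\CP$ we can fix $S$ with $\mathrm{Val}(\M) \subseteq S$.

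For every formula $\varphi$ with parameters in $M$ we now have
$$\{y \in M_n : \M \models \varphi(y)\} \in M_{n+1}.$$
In particular $M_n \in M_{n+1}$. This gives Separation, Pairing, Union and transitive closures in $\M$. Extensionality, Infinity and $\in$-induction hold as in Proposition \ref{zfminus}. Moreover, if $Y, z \in M$ and $\M \models z \subseteq Y$ then
\begin{equation}\label{subsets}
z \approx \{y \in Y : y \eps z\} \in \Pow_S(Y).
\end{equation}
So in $\M$ every subset of $M_n$ belongs to $M_{n+1}$, and Power Set follows by Separation.

The sets $\mu$ and $\delta$ are transitive sets of transitive sets in $\M$, and so are ordinals there. By (\ref{subsets}), for $\alpha \in \delta$ and $z \in M$,
$$z \eps r(\alpha) \Longleftrightarrow \neg\neg \exists \beta \in \alpha\, \big(\M \models z \subseteq r(\beta)\big).$$
Hence, by induction on $\alpha$ in $\M$, the relation $r$ has exactly one value at $\alpha$, namely $\bigcup_{\beta < \alpha} \Pow(r(\beta))$. That is, $\M \models r = \langle V_\alpha : \alpha < \delta \rangle$. The same induction shows that in $\M$ the relation $A$ is a function obeying the recursion for addition, so $\M \models \delta = \mu \cdot 3$.
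\end{proof}

\subsection{Adding Replacement}

The next lemma is classical. It adapts to $\Z$ the kind of argument by which Goldberg \cite{gol} obtains sharps from choiceless embeddings.

\begin{lemma}[$\Z_j$]\label{replacement}
Suppose that $j : V \rightarrow V$ is elementary with critical point $\kappa$, that its critical sequence has a supremum $\lambda$, and that $\langle V_\alpha : \alpha < \lambda \cdot 3 \rangle$ exists. Then $\ZF$ is consistent with a non-trivial elementary embedding $k : V_{\lambda+\lambda} \rightarrow V_{\lambda+\lambda}$ whose critical sequence has supremum $\lambda$.
\end{lemma}

\begin{proof}
We may assume that every well-founded extensional relation has a Mostowski collapse. For this, pass to the standard interpretation by isomorphism types of pointed well-founded extensional relations (see \cite{mathias}). It satisfies $\Z$ and adds no subsets to the original sets, and $j$ acts elementarily on it by acting on codes, as in \cite[Theorem 2.2]{mat}. For transitive $Y$ and any ordinal $\beta$, the set $L_\beta(Y)$ then exists, as the collapse of a structure of finite terms over $Y$ and $\beta$.

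Let $\eta = \lambda + \lambda$ and $Y = V_{\eta+1}$. For $\xi < \lambda$ let $\theta_\xi$ be the least non-zero ordinal which is not a surjective image of $V_{\eta+1+\xi}$. Then $\theta_\xi$ is an image of $V_{\eta+1+\xi+1}$, so these ordinals are strictly increasing. Let $\theta$ be their supremum and $Q = L_\theta(Y)$. Since $j(\lambda) = \lambda$, $j$ fixes $Y$ and $Q$. We use the usual consequence of condensation:
\begin{quote}
$(*)$ If $\beta \geq \alpha$ and $L_{\beta+1}(Y) \setminus L_\beta(Y)$ contains a subset of $L_\alpha(Y)$, then $L_{\beta+\omega}(Y)$ contains a map from $L_\alpha(Y)^{<\omega}$ onto $\beta$.
\end{quote}
In this situation, $\alpha < \theta_\xi$ implies $\beta < \theta_\xi$.

Let $H$ be the set of elements definable in $Q$ from parameters in $Y \cup \{Y\} \cup j[\theta]$. Every element of $Q$ is definable from $Y$, an element of $Y$ and ordinals, so minimising the ordinals shows that $H \prec Q$. We claim that $H$ omits an ordinal below $j(\theta_\kappa)$.

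Suppose that $\zeta < j(\theta_\kappa)$ is defined in $Q$ by $\varphi(\cdot, y, j(\vec\alpha), Y)$, where $y \in Y$. For $y' \in Y$ let $f(y')$ be the ordinal below $\theta_\kappa$ defined by $\varphi(\cdot, y', \vec\alpha, Y)$, or $0$ if there is none. Then $\zeta = j(f)(y)$. The function $f$ is a subset of $L_{\theta_\kappa}(Y)$ which is definable over $Q$, so $f \in L_{\theta_{\kappa+1}}(Y)$ by $(*)$. Thus $H \cap j(\theta_\kappa)$ is an image of $L_{\theta_{\kappa+1}}(Y) \times Y$, and hence of $V_{\eta+\kappa+2}$. But $j(\theta_\kappa) = \theta_{j(\kappa)} > \theta_{\kappa+2}$ is not such an image, which proves the claim.

Since $H \cap \theta$ has order type $\theta$, the inverse of the collapse of $H$ is an elementary map $\pi : Q \rightarrow Q$. By the claim it has a critical point $\nu$. It fixes $Y$ and each element of $Y$, and therefore each element of $L_\nu(Y)$. If $\pi$ fixes a set $a$ and all of its elements, then no $f \in Q$ maps $a$ cofinally into $\nu$, for otherwise $f = \pi(f)$ would be cofinal in $\pi(\nu)$.

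Applied to $a \in L_\nu(Y)$, this gives Collection in $L_\nu(Y)$. Together with $(*)$, it shows that for $\alpha < \nu$ every subset of $L_\alpha(Y)$ in $Q$ already lies in $L_\nu(Y)$, which gives Separation. These subsets form an element of $Q$ which $\pi$ fixes, along with all of its elements. So the levels at which they appear are bounded below $\nu$, which gives Power Set. Hence $L_\nu(Y)$ is a transitive model of $\ZF$. It includes $V_{\eta+1}$, so it contains $k = j \upharpoonright V_\eta$.
\end{proof}

\begin{theorem}\label{plain}
$\CZF$ with a Reinhardt set proves the consistency of $\ZF$ with a non-trivial elementary embedding $k : V_{\lambda+\lambda} \rightarrow V_{\lambda+\lambda}$, where $\lambda$ is the supremum of the critical sequence of $k$. $\CZF$ with a critical set proves the consistency of $\Z$ with a measurable cardinal $\kappa$ for which $V_{\kappa+\kappa}$ exists.
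\end{theorem}

\begin{proof}
In both cases $\CP$ holds by Theorem \ref{closure}. Let $K$ be the critical point and let $\kappa = \rank(K) = \{\rank(x) : x \in K\}$. Since $j$ commutes with rank, the ordinal $\kappa$ is also a critical point.

Suppose first that $K$ is a Reinhardt set. Then $\mu = \bigcup_{n \in \omega} j^n(\kappa)$ is an ordinal with $\kappa \in \mu$ and $j(\mu) = \mu$. Apply Lemma \ref{zermelo} to $\mu$ and the predicate $y \approx j(x)$. By Lemma \ref{fixed}, $M$ is defined from parameters fixed by $j$, so $j(M) = M$. Hence $j$ fixes the satisfaction function of $\langle M, \approx, \eps \rangle$. It also fixes formulae and truth values, so it is an elementary embedding of this structure into itself.

In $\M$, $j$ moves $\kappa$ and fixes $\mu > \kappa$. So its critical sequence exists by Separation and has a supremum $\lambda \leq \mu$. Thus $\M$ satisfies the hypotheses of Lemma \ref{replacement}, which are therefore consistent. The conclusion of that lemma is a $\Pi^0_1$ sentence, and so it is true.

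Now suppose that $K$ is a critical set. Apply Lemma \ref{zermelo} to $\mu = \kappa$ and the predicate $\kappa \eps j(x)$. By Power Set and Separation in $\M$, the subsets of $\kappa$ satisfying this predicate form a set of $\M$. Bounded formulae are absolute between $\M$ and $\C$, so Lemma \ref{jinC} shows, as in Theorem \ref{measurable}, that this set witnesses that $\kappa$ is measurable in $\M$.
\end{proof}

\noindent We used $\Sep$ in Section \ref{recover} to make the model satisfy Replacement for formulae involving $j$, and we do not know whether this can be avoided.

\begin{question}
Is $\CZF$ with a Reinhardt set equiconsistent with $\ZF$ with a Reinhardt cardinal? Is $\CZF$ with a critical set equiconsistent with $\ZFC$ with a measurable cardinal?
\end{question}

\end{document}
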